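\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title[Free-boundary monotonicity via averaged cones]{Free-boundary monotonicity via averaged conical competitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be an open set with the visibility property at a boundary point. We give a short proof of the free-boundary monotonicity inequality of Leonardi and Vianello for functions of bounded variation in $\Omega$. We replace the conical competitor by an average of cones, whose total variation can be estimated directly from the definition. No traces and no approximation of the function are needed. The inequality is obtained for all pairs of radii, and with no regularity assumption on $\de\Omega$.
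\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be an open set with $0\in\de\Omega$. Leonardi and Vianello \cite[Theorem 5.2]{LV} proved a monotonicity inequality at $0$ for all functions of bounded variation in $\Omega$, assuming that $\de\Omega$ is Lipschitz and satisfies a one-sided condition called visibility. Our aim is to give a simpler proof of their theorem.

If $E$ minimizes the perimeter near the origin, then $r^{1-n}P(E;B_r)$ is non-decreasing, and its increments control how far $E$ is from being a cone. There are two classical routes to this fact. The first tests the first variation with truncated radial fields \cite[\S17]{Simon}. It extends to free boundaries in $C^2$ domains \cite{GJ} and in locally polyhedral ones \cite{EL}, but it needs information on the first variation that almost-minimality does not supply. The second compares $E$ with the cone over its trace on a sphere, and it tolerates an error in the minimality; see \cite[Lemma 5.8]{Giusti} and \cite{Tamanini}. It was carried over to the vertex of a conical domain in \cite[Theorem 2.3]{LVvertex}, and to domains with the visibility property in \cite{LV}.

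In \cite{Giusti,LVvertex,LV} the cone is constructed for a smooth function, and the general case follows by approximation. In \cite{LV} this is the laborious part. It requires strict approximation, convergence of the traces on $\de\Omega$ and on almost every sphere, and a continuity estimate for the minimality gap in terms of traces \cite[Lemma 2.12, Proposition 2.13 and Lemma 3.7]{LV}. The present proof uses none of these.

\subsection{Outline of the result and of the method}
Visibility provides nested balls $\cB_r=B_r(V_r)$, with centers $V_r\to0$, such that $\cB_r\setminus\Omega$ is star-shaped with respect to $V_r$. These balls are the sublevel sets of a function $\phi$. The inequality of \cite{LV}, which is \eqref{eq:main} below, bounds the component of $Df$ along $\nabla\phi$ in terms of the increment of $r^{1-n}|Df|(\Omega\cap\cB_r)$, the minimality gap $\Psi_\Omega$, and an explicit geometric error.

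We derive it from a single estimate, Proposition \ref{prop:key}. If $B$ is a ball of radius $r$ and $B\setminus\Omega$ is star-shaped with respect to its center, then every cutoff function $\zeta$ supported in $B$ satisfies
\[
\int_\Omega\zeta\,d|Df|\le\Psi_\Omega(f;B)+\frac{r}{n-1}\int_\Omega|\nabla^f\zeta|\,d|Df|\,,
\]
where $\nabla^f\zeta$ is the part of $\nabla\zeta$ orthogonal to $Df$. The competitor behind this estimate is an average of cones. Unlike a single cone, it is defined for every integrable $f$, so its variation can be computed by moving the construction onto the test field. Taking for $\zeta$ a function of $\phi$ and integrating in $r$ then gives Theorem \ref{thm:main}.

The visibility property, the off-centric balls and the idea of comparing with cones centered at $V_r$ are due to \cite{LV}. Section \ref{sec:vis} reproves the elementary geometric facts we need from that paper. The operator acting on the test field is the homotopy operator of the Poincar\'e lemma \cite[Theorem 4-11]{Spivak}, which is dual to the cone construction for currents \cite[4.1.11]{Federer}. The use of smooth cutoffs is borrowed from the first-variation proof. Our contribution is to combine these devices into a direct estimate of the minimality gap.

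We close with a short application to the existence of the density. The analysis of blow-ups in \cite[Section 6]{LV}, another application of the inequality, is not revisited here.

\section{Preliminaries}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is open. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $[x,y]$ for closed segments. For $U$ open and $g\in L^1(U)$,
\begin{equation}\label{eq:TV}
|Dg|(U)=\sup\Big\{\int_U g\,\dv\xi\,dx\ :\ \xi\in C_c^\infty(U;\R^n),\ |\xi|\le1\Big\}\,,
\end{equation}
and $g\in BV(U)$ if and only if this number is finite \cite[Section 3.1]{AFP}. As in \cite{LV}, $f\in BV_\loc(\Omega)$ means that $f\in BV(\Omega\cap A)$ for every bounded open $A\subset\R^n$. For such $f$ we write $Df=\nu_f|Df|$ with $|\nu_f|=1$. If $h$ is of class $C^1$, we set
\[
\nabla^fh=\nabla h-\langle\nabla h,\nu_f\rangle\,\nu_f\qquad |Df|\text{-almost everywhere.}
\]

\section{The minimality gap}

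\begin{definition}
Let $f\in BV_\loc(\Omega)$ and let $A\subset\R^n$ be bounded and open. A \emph{competitor} for $f$ in $A$ is a function $g\in BV_\loc(\Omega)$ that agrees with $f$ outside a compact subset of $A$. The \emph{minimality gap} is
\[
\Psi_\Omega(f;A)=\sup\big\{|Df|(\Omega\cap A)-|Dg|(\Omega\cap A)\ :\ g\text{ is a competitor for $f$ in }A\big\}\,.
\]
\end{definition}

The compact set is allowed to meet $\de\Omega$. Clearly $0\le\Psi_\Omega(f;A)\le|Df|(\Omega\cap A)$. The gap is non-decreasing in $A$, since a competitor in $A$ is also a competitor in any larger set, with the same gain.

\begin{proposition}\label{prop:key}
Let $B=B_r(V)$ be a ball such that
\begin{equation}\label{eq:star}
[V,y]\cap\Omega=\emptyset\qquad\text{for all }y\in B\setminus\Omega\,.
\end{equation}
Then, for all $f\in BV_\loc(\Omega)$ and all $\zeta\in C^1_c(B)$ with $0\le\zeta\le1$,
\begin{equation}\label{eq:key}
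\int_\Omega\zeta\,d|Df|\le\Psi_\Omega(f;B)+\frac{r}{n-1}\int_\Omega|\nabla^f\zeta|\,d|Df|\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $V=0$ and, by mollifying $\zeta$, that $\zeta$ is smooth. Let $U=\Omega\cap B$. Put $q(y)=f(y)\langle y,\nabla\zeta(y)\rangle$ on $U$ and $q=0$ elsewhere, and define
\begin{equation}\label{eq:g}
g(x)=(1-\zeta(x))f(x)-\int_0^1q(x/t)\,\frac{dt}{t}\,,\qquad x\in\Omega\,.
\end{equation}
By Fubini's theorem the last term has $L^1$ norm at most $\|q\|_{L^1}/n$. Moreover $g=f$ outside any ball $B_{r'}$, $r'<r$, that contains $\spt\zeta$.

To estimate $|Dg|(U)$, take $\xi\in C_c^\infty(U;\R^n)$ with $|\xi|\le1$ and set
\[
\Phi(y)=\int_0^1t^{n-2}\xi(ty)\,dt\,,\qquad
Z=(1-\zeta)\,\xi+\langle\Phi,\nabla\zeta\rangle\,y-\langle y,\nabla\zeta\rangle\,\Phi\,.
\]
The last two terms of $Z$ vanish outside the compact set $\{y\in\spt\zeta:[0,y]\cap\spt\xi\ne\emptyset\}$, which lies in $U$ by \eqref{eq:star}. Hence $Z\in C_c^\infty(U;\R^n)$. We also have $|\Phi|\le1/(n-1)$ and
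\[
(n-1)\Phi(y)+D\Phi(y)\,y=\int_0^1\frac{d}{dt}\big(t^{n-1}\xi(ty)\big)\,dt=\xi(y)\,.
\]
In the divergence of $Z$ the two terms containing the Hessian of $\zeta$ cancel, so that
\begin{align*}
\dv Z&=(1-\zeta)\dv\xi+\big\langle-\xi+(n-1)\Phi+D\Phi\,y\,,\,\nabla\zeta\big\rangle-\langle y,\nabla\zeta\rangle\dv\Phi\\
&=(1-\zeta)\dv\xi-\langle y,\nabla\zeta\rangle\dv\Phi\,.
\end{align*}
Since $\dv\Phi(y)=\int_0^1t^{n-1}(\dv\xi)(ty)\,dt$, the substitution $x=ty$ in the last term of \eqref{eq:g} gives
\begin{equation}\label{eq:dual}
\int_Ug\dv\xi=\int_U\big((1-\zeta)f\dv\xi-q\dv\Phi\big)=\int_Uf\dv Z=-\int_U\langle Z,\nu_f\rangle\,d|Df|\,.
\end{equation}
Writing $p=\nabla^f\zeta$, we have
\[
\langle Z,\nu_f\rangle=(1-\zeta)\langle\xi,\nu_f\rangle+\big\langle\Phi\,,\,\langle y,\nu_f\rangle\,p-\langle y,p\rangle\,\nu_f\big\rangle\,,
\]
because the component of $\nabla\zeta$ along $\nu_f$ drops out. As $p\perp\nu_f$, the vector paired with $\Phi$ has squared length $\langle y,\nu_f\rangle^2|p|^2+\langle y,p\rangle^2\le r^2|p|^2$. Therefore \eqref{eq:TV} and \eqref{eq:dual} yield
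\[
|Dg|(U)\le\int_U(1-\zeta)\,d|Df|+\frac{r}{n-1}\int_U|\nabla^f\zeta|\,d|Df|\,.
\]
In particular $g\in BV(U)$, so $g$ is a competitor for $f$ in $B$. Now \eqref{eq:key} follows from $|Df|(U)-|Dg|(U)\le\Psi_\Omega(f;B)$.
\end{proof}

\begin{remark}
To see where \eqref{eq:g} comes from, let $\zeta(x)=h(|x|)$ with $h$ decreasing from $1$ to $0$. Then $g=\int_0^rf_\rho\,|h'(\rho)|\,d\rho$, where $f_\rho$ is the usual conical competitor, equal to $f(\rho x/|x|)$ in $B_\rho$ and to $f$ outside.
\end{remark}

\section{The visibility property}\label{sec:vis}

From now on $0\in\de\Omega$. The following definition is \cite[Definition 4.1]{LV}. There $\de\Omega$ is also required to be a Lipschitz graph near $0$, which we shall not need.

\begin{definition}
The set $\Omega$ has the \emph{visibility property} if, for some $T>0$ and some $u\in C^1([0,T))$,
\begin{itemize}
\item[(V1)] $u(0)=u'(0)=0$ and $0\le u'\le1/2$;
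\item[(V2)] $\gamma_u(t):=t^{-1}\sup_{0<s\le t}\sqrt{u(s)/s+u'(s)}$ belongs to $L^1(0,T)$;
\item[(V3)] $[-u(t)e_n,x]\cap\Omega=\emptyset$ whenever $0<t<T$ and $x\in\de\Omega\cap B_t$.
\end{itemize}
\end{definition}

\subsection{Off-centric balls}
Given $v\in C^1([0,R))$, put $V_r=-v(r)e_n$ and $\cB_r=B_r(V_r)$. The inequality in \cite[Section 5]{LV} is stated in terms of a function $v$ that satisfies (V1), (V2) and the following variant of (V3):
\begin{itemize}
\item[(V3$'$)] $[V_r,x]\cap\Omega=\emptyset$ whenever $0<r<R$ and $x\in\de\Omega\cap\cB_r$.
\end{itemize}
Our proof applies to every $v$ satisfying (V1) and (V3$'$).

\begin{lemma}\label{lem:off}
If $\Omega$ has the visibility property, then there are $R>0$ and $v\in C^1([0,R))$ satisfying {\rm(V1)} and {\rm(V3$'$)}. For any such $v$, all the balls $\cB_r$, $0<r<R$, satisfy \eqref{eq:star}.
\end{lemma}

\begin{proof}
Choose $0<T'<T$ with $u'\le1/3$ on $[0,T']$. The map $t\mapsto r=t-u(t)$ is a $C^1$ diffeomorphism of $[0,T')$ onto an interval $[0,R)$, and we set $v(r)=u(t)$. Then $v'(r)=u'(t)/(1-u'(t))$, which gives (V1). Also $\cB_r\subset B_t$, so (V3) gives (V3$'$).

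Now let $y\in\cB_r\setminus\Omega$, and suppose that $x\in[V_r,y]\cap\Omega$. Then $[x,y]$ contains a point $z\in\de\Omega\cap\cB_r$. Since $x\in[V_r,z]$, this contradicts (V3$'$).
\end{proof}

\subsection{The foliation}

\begin{lemma}\label{lem:phi}
Let $v$ satisfy {\rm(V1)} and let $\cB=\bigcup_{0<r<R}\cB_r$. There is a function $\phi:\cB\to[0,R)$ with $\{\phi<r\}=\cB_r$ and $\{\phi=r\}=\de\cB_r$ for $0<r<R$. It is of class $C^1$ in $\cB\setminus\{0\}$, where
\begin{equation}\label{eq:gradphi}
|\nabla\phi|\le\frac{1}{1-v'(\phi)}\le2\,.
\end{equation}
\end{lemma}

\begin{proof}
By (V1), the function $F(x,r)=r-|x-V_r|$ is strictly increasing in $r$, and $F(x,0)=-|x|$. So for $x\in\cB$ it has exactly one zero $r=\phi(x)$, and $F(x,r)$ has the sign of $r-\phi(x)$. This identifies the level sets. If $x\ne0$, then $r=\phi(x)>0$ and $F$ is $C^1$ near $(x,r)$. At that point $\nabla_xF=-a$ and $\de_rF=1-v'(r)\langle a,e_n\rangle\ge1-v'(r)$, where $a$ is the unit vector $(x-V_r)/r$. The implicit function theorem gives the rest.
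\end{proof}

\section{Free-boundary monotonicity}

We keep the notation of \cite{LV}. For $f\in BV_\loc(\Omega)$ and $0<r_1<r_2<R$, let
\[
\cA_{r_1,r_2}=\cB_{r_2}\setminus\overline{\cB_{r_1}}=\{r_1<\phi<r_2\}\,,\qquad
\mu_f(r)=\frac{|Df|(\Omega\cap\cB_r)}{r^{n-1}}\,,
\]
and define the geometric error
\begin{align*}
G(f;r_1,r_2)&=\int_{r_1}^{r_2}\frac{n-1}{r^n}\int_{\Omega\cap\cB_r}(|\nabla\phi|-1)\,d|Df|\,dr\\
&\qquad+\bigg[\frac1{r^{n-1}}\int_{\Omega\cap\cB_r}(|\nabla\phi|-1)\,d|Df|\bigg]_{r=r_1}^{r=r_2}.
\end{align*}
These integrals are finite by \eqref{eq:gradphi}, since $0\notin\Omega$. We abbreviate
\[
Q_f(r_1,r_2)=\mu_f(r_2)-\mu_f(r_1)+\int_{r_1}^{r_2}\frac{n-1}{r^n}\,\Psi_\Omega(f;\cB_r)\,dr+G(f;r_1,r_2)\,.
\]

\begin{theorem}[Monotonicity inequality]\label{thm:main}
Let $\Omega\subset\R^n$ be open with $0\in\de\Omega$, and let $v\in C^1([0,R))$ satisfy {\rm(V1)} and {\rm(V3$'$)}; such a $v$ exists whenever $\Omega$ has the visibility property. Then, for all $f\in BV_\loc(\Omega)$ and all $0<r_1<r_2<R$,
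\begin{equation}\label{eq:linear}
\int_{\Omega\cap\cA_{r_1,r_2}}\frac{|\nabla\phi|-|\nabla^f\phi|}{\phi^{n-1}}\,d|Df|\le Q_f(r_1,r_2)
\end{equation}
and
\begin{equation}\label{eq:main}
\bigg(\int_{\Omega\cap\cA_{r_1,r_2}}\frac{|\langle\nu_f,\nabla\phi\rangle|}{\phi^{n-1}}\,d|Df|\bigg)^{2}
\le2\bigg(\int_{\Omega\cap\cA_{r_1,r_2}}\frac{|\nabla\phi|}{\phi^{n-1}}\,d|Df|\bigg)\,Q_f(r_1,r_2)\,.
\end{equation}
\end{theorem}

\begin{proof}
Write $A=\Omega\cap\cA_{r_1,r_2}$ and
\[
M(r)=|Df|(\Omega\cap\cB_r)\,,\qquad N(r)=\int_{\Omega\cap\cB_r}|\nabla\phi|\,d|Df|\,,\qquad\Psi(r)=\Psi_\Omega(f;\cB_r)\,.
\]
These functions are non-decreasing, and $M$ is left-continuous.

Fix $0<\e<r_2-r_1$ and a non-negative $\eta\in C_c^\infty((0,\e))$ with integral $1$. For $r_1+\e<r<r_2$, let $\zeta(x)=\int_{-\infty}^{r-\phi(x)}\eta(s)\,ds$. This function equals $1$ on $\cB_{r-\e}$ and belongs to $C^1_c(\cB_r)$. Its gradient $-\eta(r-\phi)\nabla\phi$ vanishes unless $r_1<\phi<r$. By Lemma \ref{lem:off} we can apply Proposition \ref{prop:key} in $\cB_r$. Multiplying \eqref{eq:key} by $(n-1)r^{-n}$, and using $r^{1-n}\le\phi^{1-n}$ on the right, we get
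\[
\frac{n-1}{r^n}\big(M(r-\e)-\Psi(r)\big)\le\int_A\eta(r-\phi)\,\frac{|\nabla^f\phi|}{\phi^{n-1}}\,d|Df|\,.
\]
We integrate over $r\in(r_1+\e,r_2)$, use $\int\eta=1$, and let $\e\to0$. By dominated convergence,
\begin{equation}\label{eq:integrated}
\int_{r_1}^{r_2}\frac{n-1}{r^n}\big(M(r)-\Psi(r)\big)\,dr\le\int_A\frac{|\nabla^f\phi|}{\phi^{n-1}}\,d|Df|\,.
\end{equation}

On the other hand, Fubini's theorem gives
\[
\int_{r_1}^{r_2}\frac{n-1}{r^n}N(r)\,dr=\int_{\Omega\cap\cB_{r_2}}\big(\max\{\phi,r_1\}^{1-n}-r_2^{1-n}\big)|\nabla\phi|\,d|Df|\,.
\]
Hence, by the definitions of $G$ and $Q_f$,
\begin{align*}
Q_f(r_1,r_2)+\int_{r_1}^{r_2}\frac{n-1}{r^n}(M-\Psi)\,dr
&=\frac{N(r_2)}{r_2^{n-1}}-\frac{N(r_1)}{r_1^{n-1}}+\int_{r_1}^{r_2}\frac{n-1}{r^n}N\,dr\\
&=\int_{\Omega\cap\{r_1\le\phi<r_2\}}\frac{|\nabla\phi|}{\phi^{n-1}}\,d|Df|
\ \ge\ \int_A\frac{|\nabla\phi|}{\phi^{n-1}}\,d|Df|\,.
\end{align*}
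Together with \eqref{eq:integrated}, this proves \eqref{eq:linear}. Finally,
\[
\langle\nu_f,\nabla\phi\rangle^2=|\nabla\phi|^2-|\nabla^f\phi|^2\le2\,|\nabla\phi|\,\big(|\nabla\phi|-|\nabla^f\phi|\big)\,,
\]
so \eqref{eq:main} follows from \eqref{eq:linear} by the Cauchy--Schwarz inequality for the measure $\phi^{1-n}|Df|$ on $A$.
\end{proof}

In \cite[Corollary 5.3]{LV} the existence of the density of an almost-minimizer is deduced from the monotonicity inequality together with separate density estimates. Starting from \eqref{eq:integrated}, one can do without those estimates.

\begin{corollary}[Existence of the density]
In the setting of Theorem \ref{thm:main}, suppose that $v'(r)/r$ and $r^{-n}\Psi_\Omega(f;\cB_r)$ are summable near $0$. Then $\mu_f(r)$ has a finite limit as $r\to0^+$.
\end{corollary}

\begin{proof}
Let $M$ and $\Psi$ be as above, and let $r$ be a point where $M$ is differentiable and $\Psi$ is continuous. Apply \eqref{eq:integrated} on $(r,r+h)$, use \eqref{eq:gradphi}, divide by $h$ and let $h\to0^+$. This gives
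\[
rM'(r)\ge(n-1)\big(1-v'(r)\big)\big(M(r)-\Psi(r)\big)\,.
\]
With $\lambda(r)=\exp\big((n-1)\int_0^rs^{-1}v'(s)\,ds\big)$, it follows that $(\lambda\mu_f)'\ge-(n-1)\lambda r^{-n}\Psi$ almost everywhere. Since $M$ is non-decreasing, the singular part of the derivative of $\lambda\mu_f$ is non-negative. Thus the non-negative function
\[
r\mapsto\lambda(r)\mu_f(r)+(n-1)\int_0^r\lambda(s)\,s^{-n}\,\Psi(s)\,ds
\]
is non-decreasing. As $r\to0^+$, the integral tends to $0$ and $\lambda(r)\to1$, which proves the claim.
\end{proof}

\begin{remark}
The assumption on $v'$ holds if $v$ satisfies {\rm(V2)}, because $v'(r)/r\le\gamma_v(r)$. It also holds for the function constructed in Lemma \ref{lem:off}, for which
\[
\int_0^R\frac{v'(r)}{r}\,dr=\int_0^{T'}\frac{u'(t)}{t-u(t)}\,dt\le2\int_0^{T'}\gamma_u(t)\,dt\,.
\]
\end{remark}

\end{document}
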